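\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\DeclareMathOperator{\sgn}{sgn}

\title[Normality and the zeta function: a short proof]
{A short proof of the Kanado--Saito formula\\ for normality and the Riemann zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kanado and Saito proved an asymptotic formula which links the $b$-adic expansion of
an algebraic irrational number to a mean of the Riemann zeta function on a vertical
arithmetic progression. We give a short proof of it by contour integration, in which
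every error integral is bounded by the integral of its absolute value. The proof also
reduces the error terms of the underlying analytic formulas to $O(1)$, and shows that
the resulting criterion for normality holds for every positive real number.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $b\geq 2$. A positive real number is \textit{simply normal} to base $b$
if each of $0,1,\ldots,b-1$ has limiting frequency $1/b$ among its $b$-adic digits. It
is \textit{normal} to base $b$ if it is simply normal to all of the bases
$b,b^2,b^3,\ldots$. Almost every number has this property, by a theorem of Borel
\cite{Borel}, and every algebraic irrational number is expected to have it.

Kanado and Saito translated this problem into one about the Riemann zeta function
$\zeta(s)$. They treated the simple normality of $2^{p/q}$ to base $2$ in \cite{KS1}, and
the normality of general algebraic numbers in \cite{KS2}. Their formula involves the
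Bernoulli polynomials $B_j(x)$, given by $te^{xt}/(e^t-1)=\sum_{j\ge0}B_j(x)t^j/j!$. Put
$\psi_j(x)=B_j(\{x\})$, where $\{x\}$ is the fractional part of $x$, with the exception
that $\psi_1(x)=0$ for $x\in\mathbb{Z}$. For integers $k\ge 0$ and $N\geq 2$, put
\[
Z_k(N)=\sum_{1\le |n|\le N}\zeta\left(-k+\frac{2\pi i n}{\log b}\right)
\frac{e^{2\pi i n\log\alpha/\log b}}{n^{k+1}} .
\]
Our purpose is to give a simple proof of their main theorem.

\begin{theorem}[{\cite[Theorem~1.1]{KS2}}]\label{thm:main}
Suppose that $\alpha>0$ is an algebraic irrational number, and that $b\ge2$ and $k\geq0$
are integers. Then, as $N\to\infty$,
\begin{equation}\label{eq:main}
\frac{(k+1)!}{(2\pi i)^{k+1}}Z_k(N)
=-\frac{1}{\log^k b}\sum_{0<h<\frac{\log N}{\log b}}\psi_{k+1}(b^h\alpha)
+o_{k,b,\alpha}(\log N).
\end{equation}
\end{theorem}

We also obtain the following criterion. For algebraic irrational $\alpha$, it is
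\cite[Corollary~1.2]{KS2}.

\begin{corollary}\label{cor:normal}
A real number $\alpha>0$ is normal to an integer base $b\ge2$ if and only if
$Z_k(N)=o(\log N)$ for every integer $k\ge0$.
\end{corollary}

The proof in \cite{KS2} turns $Z_k(N)$ into a sum of exponential integrals by the
Euler--Maclaurin formula, and divides that sum into six ranges. It relies on the first
and second derivative tests, Huxley's stationary phase theorem, Vaaler's approximation,
and the Vinogradov--Korobov bound for $\zeta(1+it)$. We need none of these tools. Our
analytic inputs are the functional equation and the convexity bound for $\zeta(s)$,
Stirling's formula, and the Fourier series of $\psi_{k+1}$. The closest earlier argument
is the one in \cite{KS1}, and Section~\ref{sec:sketch} explains what we take from it.

As in both earlier papers, the case $k=0$ ends with an appeal to Ridout's theorem. This
step cannot be avoided, since \eqref{eq:main} implies the very inequality that we quote
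(Remark~\ref{rem:necessary}).

\begin{notation}
We write $s=\sigma+it$, $e(x)=e^{2\pi ix}$, $\log_b x=\log x/\log b$, and
$\|x\|=\min_{a\in\mathbb{Z}}|x-a|$. The symbol $\mathbf{1}(P)$ is $1$ if the statement
$P$ holds and $0$ if not. We interpret $\min(1,1/0)$ as $1$. Implied constants depend at
most on $k$, $b$, and $\alpha$, unless a subscript indicates a further dependence.
\end{notation}

\section{General results and proofs of Theorem~\ref{thm:main} and
Corollary~\ref{cor:normal}}\label{sec:general}

From now on, $\alpha>0$ and $b>1$ are arbitrary real numbers unless we say otherwise, and
$k\ge0$ is an integer. We keep the definition of $Z_k(N)$, and set
\[
d=\frac1{\log b},\qquad x_h=b^h\alpha,\qquad
P_k(x,M)=\sum_{1\le|m|\le M}\frac{e(mx)}{m^{k+1}} .
\]
All our results come from the next theorem, which is proved in
Sections~\ref{sec:stirling}--\ref{sec:proof}.

\begin{theorem}\label{thm:general}
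For every integer $N\ge2$,
\begin{equation}\label{eq:general}
Z_k(N)=d^k\sum_{h=1}^\infty P_k\left(x_h,\frac{dN}{x_h}\right)+O(1).
\end{equation}
\end{theorem}

The terms with $x_h>dN$ vanish, so the sum is finite. Now put
\[
r_k(x,M)=\psi_{k+1}(x)+\frac{(k+1)!}{(2\pi i)^{k+1}}P_k(x,M).
\]
The Fourier expansion of $\psi_{k+1}$ \cite[Theorem~4.11]{AIK} states that
$r_k(x,M)\to0$ as $M\to\infty$ for every real $x$. We need the following standard form of
the rate.

\begin{lemma}\label{lem:fourier}
Uniformly for real $x$ and $M>0$, we have
\[
r_0(x,M)\ll\min\left(1,\frac1{M\|x\|}\right),\qquad
r_k(x,M)\ll\min\left(1,\frac1M\right)\quad(k\ge1).
\]
In particular, $P_k(x,M)\ll1$ for every $k\geq 0$.
\end{lemma}

\begin{proof}
If $k\ge1$, then $r_k(x,M)\ll\sum_{m>M}m^{-2}$. For $k=0$, partial summation gives
$r_0(x,M)=-\sum_{m>M}\sin(2\pi mx)/(\pi m)\ll 1/(M\|x\|)$. When $M\|x\|\le1$, we use
instead the bound $|P_0(x,M)|\le4\pi M\|x\|$, which comes from
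$|\sin 2\pi mx|\le2\pi m\|x\|$.
\end{proof}

Only $O(1)$ terms of \eqref{eq:general} with $h\ge\log_bN$ are non-zero, and each is
$O(1)$. Hence Theorem~\ref{thm:general} can be written as
\begin{equation}\label{eq:bernoulli}
\frac{(k+1)!}{(2\pi i)^{k+1}}Z_k(N)
=-d^k\sum_{0<h<\log_bN}\psi_{k+1}(x_h)+d^kG_k(N)+O(1),
\end{equation}
where $G_k(N)=\sum_{0<h<\log_bN}r_k(x_h,dN/x_h)$. By Lemma~\ref{lem:fourier},
\begin{equation}\label{eq:Gk}
G_k(N)\ll\sum_{0<h<\log_bN}\frac{b^h}{N}\ll1\qquad(k\ge1).
\end{equation}
For $k=0$ we have, uniformly in $0<\delta\le1$,
\begin{equation}\label{eq:G0}
G_0(N)\ll\#\{0<h<\log_bN\colon\|x_h\|<\delta\}+\log(1/\delta)+1 .
\end{equation}
Indeed, the terms with $\|x_h\|\ge\delta$ and $b^h\le\delta N$ are $O(b^h/(\delta N))$,
so their sum is $O(1)$. Each of the other terms is $O(1)$, and the right-hand side of
\eqref{eq:G0} bounds their number.

\begin{remark}
With $b=e^{1/d}$ and $\alpha=e^{\theta/d}$, the formulas \eqref{eq:general} and
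\eqref{eq:bernoulli} give the asymptotic formulas of \cite[Theorems~2.1 and~2.2]{KS2}.
The errors $O((\log N)^{2/3}(\log\log N)^{5/9})$ for $k=0$ and $O(\log\log N)$ for
$k\ge1$ obtained there are both replaced by $O(1)$.
\end{remark}

Algebraicity enters only through the following special case of Ridout's theorem.

\begin{theorem}[Ridout \cite{Ridout}]\label{thm:ridout}
If $\alpha$ is a real algebraic irrational number, $b\ge2$ is an integer, and
$\epsilon>0$, then there is $c\in(0,1]$ such that $\|b^h\alpha\|\ge cb^{-\epsilon h}$
for all integers $h\ge1$.
\end{theorem}

The next two deductions are adapted from \cite[Sections~1 and~2]{KS2}.

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:general}]
For $k\ge1$, combine \eqref{eq:bernoulli} and \eqref{eq:Gk}. For $k=0$, fix $\epsilon>0$
and take $\delta=cN^{-\epsilon}$, with $c$ as in Theorem~\ref{thm:ridout}. The set in
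\eqref{eq:G0} is then empty, so $G_0(N)=O(\epsilon\log N)+O_\epsilon(1)$. Since
$\epsilon$ is arbitrary, $G_0(N)=o(\log N)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal} assuming Theorem~\ref{thm:general}]
Normality of $\alpha$ to base $b$ is equivalent to the uniform distribution of
$(x_h)_{h\geq1}$ modulo $1$ \cite[Theorem~4.14]{Bugeaud}. Recall also that
$\int_0^1B_j(x)\,dx=0$ for $j\ge1$.

Suppose that $(x_h)$ is uniformly distributed. Then the sum of $\psi_{k+1}(x_h)$ in
\eqref{eq:bernoulli} is $o(\log N)$. For each fixed $\delta<1/2$, the set in
\eqref{eq:G0} has $(2\delta+o(1))\log_bN$ elements, and therefore $G_0(N)=o(\log N)$.
Together with \eqref{eq:Gk}, this gives $Z_k(N)=o(\log N)$ for all $k\ge0$.

Conversely, suppose that $Z_k(N)=o(\log N)$ for all $k\ge1$. By \eqref{eq:bernoulli} and
\eqref{eq:Gk} with $N=b^{H+1}$, the relation
\[
\lim_{H\to\infty}\frac1H\sum_{h=1}^Hf(\{x_h\})=\int_0^1f(x)\,dx
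\]
holds for $f=B_2,B_3,\ldots$, and it is trivial for $f=B_0$. These span the polynomials
with $f(0)=f(1)$. By the Weierstrass approximation theorem, the relation extends to all
continuous $f$ with $f(0)=f(1)$. Weyl's criterion now shows that $(x_h)$ is uniformly
distributed.
\end{proof}

\begin{remark}\label{rem:necessary}
Let $b\geq2$ be an integer and $\alpha>0$ any irrational number. We show that
\eqref{eq:main} with $k=0$ implies the conclusion of Theorem~\ref{thm:ridout}. This fact
is not used later.

If that conclusion fails, then $\|x_g\|<b^{-2\epsilon g}$ for some $\epsilon>0$ and
infinitely many $g$. For a large such $g$, put $H=g+\lfloor\epsilon g\rfloor$ and
$N=b^H$. Then $x_H=a+\beta$, where $a$ is a multiple of $b^{H-g}$ and
$0<|\beta|<b^{-\epsilon g}$. Let $\nu$ be the largest integer less than $H$ with
$b^\nu\mid a$, so that $\nu\ge H-g\gg_\epsilon H$. The term of $G_0(N)$ with $h=H-j$ is
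$r_0((a+\beta)/b^j,\,db^j/\alpha)$. For $j\le\nu$ it equals
$-\frac12\sgn\beta+O(|\beta|)$, because $P_0(x,M)\ll M\|x\|$. For $j>\nu$ it is
$O(b^{-\nu})$ by Lemma~\ref{lem:fourier}, because $\|x_h\|\ge(b^\nu-|\beta|)/b^j$. Thus
$|G_0(N)|=\nu/2+o(1)\gg_\epsilon\log N$ along this sequence, and \eqref{eq:main} fails by
\eqref{eq:bernoulli}.
\end{remark}

\section{Sketch of the proof of Theorem~\ref{thm:general}}\label{sec:sketch}

Put $\phi=\pi(k+1)/2$ and
\[
F(s)=\frac{\zeta(-k-s)}{s(s+1)\cdots(s+k)},\qquad
K(s)=\Gamma(s)\cos\left(\frac{\pi s}2+\phi\right).
\]
The functional equation $\zeta(1-z)=2(2\pi)^{-z}\Gamma(z)\cos(\pi z/2)\zeta(z)$
\cite[Section~2.1]{Titchmarsh}, taken at $z=k+1+s$, reads
\begin{equation}\label{eq:FE}
F(s)=2(2\pi)^{-k-1-s}K(s)\zeta(k+1+s).
\end{equation}

Up to a constant factor and a bounded error, $Z_k(N)$ is the sum of the residues of
$F(s)\alpha^{-s}/(b^s-1)$ in the half-strip $\sigma\le1/2$, $|t|\le T$, where $T$ is
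close to $2\pi dN$. Since $Z_k(N)$ is unchanged when $\alpha$ is divided by $b$, we may
assume that $\alpha<1$. Then $\alpha^{-s}$ decays to the left, and only the right edge of
the half-strip matters. On that edge, \eqref{eq:FE} expands the integral into an
absolutely convergent series of the integrals
\[
I(y,T)=\frac1{2\pi i}\int_{1/2-iT}^{1/2+iT}K(s)y^{-s}\,ds
\]
with $y=2\pi mx_h$. Closing the path to the left shows that $I(y,T)$ is nearly
$\cos(y+\phi)$ when $y<T$. Closing it by a semicircle to the right shows that $I(y,T)$ is
nearly $0$ when $y>T$. The surviving cosines form the right-hand side of
\eqref{eq:general}.

Several of these ideas are borrowed. For $k=0$ and $\alpha=b^{p/q}$, Kanado and Saito
\cite{KS1} already obtained $Z_0(N)$ as a sum of residues, and expanded one edge of the
contour into a double series by the functional equation. They evaluated the other edge by
Perron's formula for an auxiliary arithmetic function, and the double series by
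derivative tests and the stationary phase method. Here the normalization $\alpha<1$
removes the first of these two tasks, the two contours for $I(y,T)$ replace the second,
and the denominator of $F(s)$ covers all $k$ at once. The connection between lacunary
series and residues at the zeros of $b^s-1$ is classical; see Hardy and Littlewood
\cite{HL} and the survey \cite{FGD}. Our estimate for $I(y,T)$ is a variant of Gonek's
lemma \cite[Lemma~2]{Gonek}, which is usually proved by stationary phase. Our proof of it
is modelled on the textbook proofs of the truncated Perron formula and of Jordan's lemma.

Section~\ref{sec:stirling} evaluates $I(y,T)$, Section~\ref{sec:residue} expresses
$Z_k(N)$ through these integrals, and Section~\ref{sec:proof} adds up the errors.

\section{Applying Stirling's formula}\label{sec:stirling}

The result of this section is the following.

\begin{proposition}\label{prop:I}
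Let $T\ge1$ and $y>0$. If $y\ne T$, then
\begin{equation}\label{eq:I}
I(y,T)=\mathbf{1}(y<T)\cos(y+\phi)+O\left(\frac{y^{-1/2}}{|\log(T/y)|}\right).
\end{equation}
Moreover, $I(y,T)\ll1$ uniformly for all $y\ge1$ and $T\geq1$.
\end{proposition}

\begin{lemma}\label{lem:K}
Let $T\ge1$. The bound $K(s)\ll T^{\sigma-1/2}$ holds uniformly on the half-disc
$\sigma\ge1/2$, $|s-1/2|\le T$, and on the two half-lines $\sigma\le1/2$, $t=\pm T$.
\end{lemma}

\begin{proof}
Since $|\cos(\pi s/2+\phi)|\le e^{\pi|t|/2}$, it suffices to bound
$|\Gamma(s)|e^{\pi|t|/2}$. First let $\sigma\ge1/2$. Put $w=s-1/2$, which we may assume
to be non-zero, and $\eta=\pi/2-|\arg w|\in[0,\pi/2]$. Then $\Re w=|w|\sin\eta$ and
$|t|=|w|\cos\eta$. Stirling's formula gives $\Gamma(1/2+w)\ll|w^we^{-w}|$ uniformly for
$\Re w\ge0$. As $\eta\cos\eta\le\sin\eta$, we get
\begin{equation}\label{eq:stirling}
|\Gamma(s)|e^{\pi|t|/2}\ll|w|^{\sigma-1/2}e^{|w|(\eta\cos\eta-\sin\eta)}
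\le|s-1/2|^{\sigma-1/2}.
\end{equation}
This settles the half-disc. For $s$ on the half-lines, take the integer $j\ge0$ with
$1/2\le\sigma+j<3/2$. The recurrence $\Gamma(z+1)=z\Gamma(z)$ gives
$|\Gamma(s)|\le T^{-j}|\Gamma(s+j)|$. By \eqref{eq:stirling} at $s+j$, it follows that
\[
|\Gamma(s)|e^{\pi|t|/2}\ll T^{-j}(2T)^{\sigma+j-1/2}\le2T^{\sigma-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:I}]
Suppose that $y<T$. We integrate around the rectangle with vertices $1/2\pm iT$ and
$1/2-J\pm iT$, where $J$ is a positive integer. On the left edge,
$|\Gamma(s)|\le\Gamma(\frac12)/(\frac12\cdot\frac32\cdots(J-\frac12))$ by the recurrence,
so the integral over this edge tends to $0$ as $J\to\infty$. The residues at
$s=0,-1,-2,\ldots$ add up to
\[
\sum_{j=0}^\infty\frac{(-y)^j}{j!}\cos\left(\phi-\frac{\pi j}2\right)
=\Re\left(e^{i\phi}\sum_{j=0}^\infty\frac{(iy)^j}{j!}\right)=\cos(y+\phi).
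\]
By Lemma~\ref{lem:K}, the horizontal edges contribute
\[
\ll\int_{-\infty}^{1/2}T^{\sigma-1/2}y^{-\sigma}\,d\sigma=\frac{y^{-1/2}}{\log(T/y)}.
\]

Suppose that $y>T$. As $K(s)$ is holomorphic for $\sigma>0$, we may replace the path by
the semicircle $|s-1/2|=T$, $\sigma\ge1/2$. Lemma~\ref{lem:K} and the inequality
$\sin\eta\ge2\eta/\pi$ on $[0,\pi/2]$ give
\[
I(y,T)\ll y^{-1/2}\int_0^{\pi/2}\left(\frac Ty\right)^{T\sin\eta}T\,d\eta
\ll\frac{y^{-1/2}}{\log(y/T)}.
\]
This proves \eqref{eq:I}.

Finally, let $y\ge1$. If $|T-y|\ge\sqrt y$, then $|\log(T/y)|\gg y^{-1/2}$, and
\eqref{eq:I} gives $I(y,T)\ll1$. If $|T-y|<\sqrt y$, then
$I(y,T)=I(y,y+\sqrt y)+O(1)$, because the integrand is $O(y^{-1/2})$ on $\sigma=1/2$ by
Lemma~\ref{lem:K}. This reduces the claim to the previous case.
\end{proof}

\section{Applying the residue theorem}\label{sec:residue}

We use the classical convexity bound in the form
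\begin{equation}\label{eq:convexity}
\zeta(u+iv)\ll|v|^{k+1}\qquad(u\ge-k-1/2,\ |v|\ge1).
\end{equation}
It is trivial for $u\ge2$, follows from the functional equation for $u=-k-1/2$, and holds
in between by the Phragm\'en--Lindel\"of principle; see \cite[Section~5.1]{Titchmarsh}.

\begin{proposition}\label{prop:residue}
Suppose that $0<\alpha<1$. Let $N\geq2$ be an integer such that $T=2\pi d(N+1/2)$ is at
least $1$. Then
\[
Z_k(N)=2(-i)^{k+1}d^k\sum_{h=1}^\infty\sum_{m=1}^\infty
\frac{I(2\pi mx_h,T)}{m^{k+1}}+O(1).
\]
\end{proposition}

\begin{proof}
We compute
\[
\mathcal{J}=\frac1{2\pi i}\int_{1/2-iT}^{1/2+iT}\frac{F(s)\alpha^{-s}}{b^s-1}\,ds
\]
in two ways. On the path, the series $\zeta(k+1+s)=\sum_{m\ge1}m^{-k-1-s}$ and
$1/(b^s-1)=\sum_{h\ge1}b^{-hs}$ converge absolutely and uniformly. Hence \eqref{eq:FE}
gives
\begin{equation}\label{eq:J1}
\mathcal{J}=\frac2{(2\pi)^{k+1}}\sum_{h=1}^\infty\sum_{m=1}^\infty
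\frac{I(2\pi mx_h,T)}{m^{k+1}}.
\end{equation}

Next we integrate around the rectangle with vertices $1/2\pm iT$ and $-R\pm iT$, where
$R\ge k+2$. On the left edge the integrand is $O(\alpha^R)$, which tends to $0$ as
$R\to\infty$. On the horizontal edges we have $F(s)\ll1$ by \eqref{eq:convexity}, and
$|b^s-1|=b^\sigma+1$ since $b^{\pm iT}=-1$. These edges therefore contribute
$\ll\int_{-\infty}^{1/2}\alpha^{-\sigma}d\sigma\ll1$. The real poles lie among
$0,-1,\ldots,-k-1$, and their residues do not depend on $N$. The other poles lie among
the points $s_n=-2\pi idn$ with $1\le|n|\le N$, where $1/(b^s-1)$ has a simple pole with
residue $d$. Thus
\begin{equation}\label{eq:J2}
\mathcal{J}=d\sum_{1\le|n|\le N}F(s_n)\,e(n\log_b\alpha)+O(1).
\end{equation}

We claim that
\[
F(s_n)=\frac{\zeta(-k+2\pi idn)}{(-2\pi idn)^{k+1}}+O(|n|^{-3/2}).
\]
For $k=0$ this holds with no error. For $k\ge1$, the fraction equals
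$F(s_n)(1+O(1/|n|))$, and $F(s_n)\ll|K(s_n)|\ll|n|^{-1/2}$ by \eqref{eq:FE} and
Lemma~\ref{lem:K}. (We apply the lemma with $|s_n|$ in place of $T$; the finitely many
$n$ with $|s_n|<1$ only affect the constant.) By the claim, \eqref{eq:J2} becomes
$Z_k(N)=(-2\pi i)^{k+1}d^k\mathcal{J}+O(1)$, and it remains to insert \eqref{eq:J1}.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:proof}

Replacing $\alpha$ by $\alpha/b$ leaves $Z_k(N)$ unchanged, and adds to the sum in
\eqref{eq:general} the single term $P_k(\alpha,dN/\alpha)$, which is $O(1)$ by
Lemma~\ref{lem:fourier}. After finitely many such steps we may assume that $\alpha<1$.
Let $T=2\pi d(N+1/2)$. We may also assume that $N$ is so large that
$\pi d\le T^{3/4}\le T/2$.

For positive integers $h$ and $m$, write $y=2\pi mx_h$ and
\[
\Delta(h,m)=I(y,T)-\mathbf{1}(y\le2\pi dN)\cos(y+\phi).
\]
Since $2(-i)^{k+1}\cos(y+\phi)=e(mx_h)+(-1)^{k+1}e(-mx_h)$,
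Proposition~\ref{prop:residue} gives
\[
Z_k(N)=d^k\sum_{h=1}^\infty P_k\left(x_h,\frac{dN}{x_h}\right)
+O\Bigg(1+\sum_{h,m\ge1}\frac{|\Delta(h,m)|}m\Bigg).
\]
We bound the last sum in two parts.

First consider the pairs with $|y-T|>T^{3/4}$. For these, $y\le2\pi dN$ is equivalent to
$y<T$, because $T-2\pi dN=\pi d$. We also have $|\log(T/y)|\gg y^{-1/4}$. Indeed, the
left-hand side is $\gg T^{-1/4}$ if $T/2\le y\le2T$; otherwise it exceeds $\log2$, while
$y\ge2\pi\alpha$. Hence $\Delta(h,m)\ll y^{-1/4}$ by \eqref{eq:I}, and these pairs
contribute
\[
\ll\sum_{h=1}^\infty b^{-h/4}\sum_{m=1}^\infty m^{-5/4}\ll1 .
\]

Now consider the pairs with $|y-T|\le T^{3/4}$. Here $1\le T/2\le y\le2T$, so that
$x_h\le T$ and $1/m\ll x_h/T$, and $\Delta(h,m)\ll1$ by Proposition~\ref{prop:I}. For
each $h$ there are at most $1+T^{3/4}/x_h$ such values of $m$. These pairs therefore
contribute
\[
\ll\sum_{\substack{h\ge1\\x_h\le T}}\frac{x_h}T\left(1+\frac{T^{3/4}}{x_h}\right)
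\ll1+T^{-1/4}\log T\ll1 .
\]
This proves Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:main} and
Corollary~\ref{cor:normal}. \qed

\end{document}
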